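\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}

\DeclareMathOperator{\ran}{ran}

\title{A short proof of Chiumiento's theorem on best approximation by polar factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T=V|T|$ be the polar decomposition of a bounded operator on a Hilbert space. Answering a conjecture of Mbekhta, Chiumiento proved that $\|T-V\|\leq\|T-X\|$ for every partial isometry $X$ with $\dim(\ker(T)^\perp\cap\ker(X))\leq\dim(\ker(T)\cap\ker(X)^\perp)$. We prove this theorem in a few lines, using only the triangle inequality, a density argument and the fact that the norm of a self-adjoint operator is its spectral radius. The same argument gives a short proof of his description of the minimizers.
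\end{abstract}

\section{Introduction}

Throughout, $\cB(\cH)$ stands for the bounded operators on a complex Hilbert space $\cH$, with the operator norm, and $\cI$ for the partial isometries among them. In the polar decomposition $T=V|T|$ we always take $V\in\cI$ with $\ker(V)=\ker(T)$, and we call $V$ the \textit{polar factor} of $T$. M.~Mbekhta \cite{M} conjectured that $V$ is nearest to $T$ among the partial isometries with kernel $\ker(T)$, and that this property determines $V$. He proved the first assertion for injective $T$.

E.~Chiumiento \cite{C21} disproved the second assertion and established a stronger form of the first. For orthogonal projections $P$ and $Q$, let
$$
j(P,Q)=\dim(\ran(P)\cap\ker(Q))-\dim(\ker(P)\cap\ran(Q)),
$$
with the convention $\infty-\infty=0$. His main theorem \cite[Thm.~2.4]{C21} states that
\begin{equation}\label{main}
\|T-V\|=\min\{\|T-X\| \,:\, X\in\cI,\ j(V^*V,X^*X)\leq 0\},
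\end{equation}
and that the same is true with final projections in place of initial ones.

Section \ref{min} contains a short proof of this theorem. The idea is the following. If $d=\|T-X\|$, then $T$ is bounded above by $1+d$ everywhere, and bounded below by $1-d$ on $\ker(X)^\perp$. The condition on $j$ carries the lower bound over to $\ker(T)^\perp$, and on that subspace the two bounds say precisely that $\|T-V\|\leq d$. In \cite{C21} the minimizers in (\ref{main}) are described by going again through the steps of the original proof, so we show in Section \ref{char} that the shorter argument yields this description as well.

Let us compare this with earlier work. That the unitary polar factor of a square matrix is a nearest unitary is a theorem of Fan and Hoffman \cite{FH55}, and the distance from an operator to the whole of $\cI$ was computed by Wu \cite{W86}. The only previous proof of (\ref{main}) that we know is the one in \cite{C21}. It separates two cases according to a formula for $\|T-V\|$, and treats the harder case in three steps. The last step applies a spectral inequality of Wu \cite[Thm.~3.4]{W86} to the compression of $T$ from $\ker(X)^\perp$ to $\ran(X)$. This compression must be injective, so the second step disposes of the possibility $\overline{\ran}(T)\cap\ran(X)^\perp\neq\{0\}$ by a separate argument with sequences.

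We keep one idea from that proof. The use of the condition on $j$ to produce a dense subspace, and of density to compare lower bounds, is Chiumiento's: it appears in his first step and in the closing estimate of his third. Our simplification is to apply it to $T$ itself rather than to a compression. The range of $X$ then never enters, and one needs neither the second step, nor Wu's inequality, nor the formula for $\|T-V\|$ with its two cases. Related estimates for Moore--Penrose inverses, due to Wedin \cite{W73} and to Chiumiento and Massey \cite{CM23}, are discussed in Remark \ref{wedin}. No result from these papers is used in our proofs.

\section{Minimality of the polar factor}\label{min}

A partial isometry $X$ has norm at most one and is isometric on $\ker(X)^\perp=\ran(X^*X)$. If $T=V|T|$ is a polar decomposition, then $\ker(T)^\perp$ is invariant under $|T|$, we have $\|\,|T|\xi\|=\|T\xi\|$ for all $\xi$, and $V^*$ is the polar factor of $T^*$.

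\begin{lem}\label{transfer}
Let $V$ be the polar factor of $T\in\cB(\cH)$, let $Q$ be an orthogonal projection with $j(V^*V,Q)\leq0$, and let $c\in\mathbb{R}$. If $\|T\xi\|\geq c\|\xi\|$ for all $\xi\in\ran(Q)$, then the same holds for all $\xi\in\ker(T)^\perp$.
\end{lem}

\begin{proof}
We may assume $c>0$. Then $\ker(T)\cap\ran(Q)=\{0\}$, so $j(V^*V,Q)\leq0$ forces $\ker(T)^\perp\cap\ker(Q)=\{0\}$. In other words, $\ker(T)+\ran(Q)$ is dense in $\cH$. The inequality
$$
\|T\xi\|\geq c\|V\xi\|
$$
holds on $\ran(Q)$, and neither side changes when a vector of $\ker(T)=\ker(V)$ is added to $\xi$. By continuity it holds on all of $\cH$. On $\ker(T)^\perp$ we have $\|V\xi\|=\|\xi\|$.
\end{proof}

\begin{teo}[{\cite[Thm.~2.4]{C21}}]\label{thm}
If $V$ is the polar factor of $T\in\cB(\cH)$, then
\begin{align*}
\|T-V\| &=\min\{\|T-X\| \,:\, X\in\cI,\ j(V^*V,X^*X)\leq0\}\\
&=\min\{\|T-X\| \,:\, X\in\cI,\ j(VV^*,XX^*)\leq0\}.
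\end{align*}
\end{teo}

\begin{proof}
We may assume $T\neq0$. Let $X\in\cI$ satisfy $j(V^*V,X^*X)\leq0$, and put $d=\|T-X\|$. By the triangle inequality, $\|T\|\leq1+d$ and
\begin{equation}\label{lower}
\|T\xi\|\geq\|X\xi\|-d\|\xi\|=(1-d)\|\xi\|,\qquad \xi\in\ker(X)^\perp.
\end{equation}
Let $A$ be the restriction of $|T|$ to $\ker(T)^\perp$. Lemma \ref{transfer} with $Q=X^*X$ gives
$$
(1-d)\|\xi\|\leq\|A\xi\|\leq(1+d)\|\xi\|,\qquad \xi\in\ker(T)^\perp.
$$
Since $A$ is positive, its spectrum consists of nonnegative approximate eigenvalues, and therefore lies in $[1-d,1+d]$. Thus $\|A-I\|\leq d$. Now $T-V$ is zero on $\ker(T)$ and equals $V(A-I)$ on $\ker(T)^\perp$, so $\|T-V\|\leq d$.

As $X=V$ is admissible, the first equality follows. The second is the first one for $T^*$, because $\|T-X\|=\|T^*-X^*\|$ and $\cI$ is closed under adjoints.
\end{proof}

The valid half of Mbekhta's conjecture is a special case.

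\begin{cor}[{\cite[Cor.~2.5]{C21}}]
If $V$ is the polar factor of $T\in\cB(\cH)$, then $\|T-V\|\leq\|T-X\|$ for every $X\in\cI$ with $\ker(X)=\ker(T)$.
\end{cor}

\begin{proof}
Here $X^*X=V^*V$, so $X$ is admissible in Theorem \ref{thm}.
\end{proof}

\begin{rem}\label{wedin}
For $T\neq0$, let $\gamma(T)=\inf\{\|T\xi\| : \xi\in\ker(T)^\perp,\ \|\xi\|=1\}$ be the reduced minimum modulus. Take any nonzero $S\in\cB(\cH)$ and let $Q$ project onto $\ker(S)^\perp$. If $j(V^*V,Q)\leq0$, then Lemma \ref{transfer} applies with $c=\gamma(S)-\|T-S\|$ and gives
$$
\gamma(T)\geq\gamma(S)-\|T-S\|.
$$
In the form of a bound on the Moore--Penrose inverse of $T$, this was proved in \cite{W73} for matrices of equal rank, and in \cite[Prop.~3.3]{CM23} for closed range operators with $T-S$ compact and $j(V^*V,Q)=0$.
\end{rem}

\section{Characterization of the minimizers}\label{char}

Let $T\neq0$, and let $A$ be as in the proof of Theorem \ref{thm}. The least and greatest points of the spectrum of $A$ are $\gamma(T)$ and $\|T\|$. Since $V$ is isometric on $\ker(T)^\perp$, we get, as in \cite[Lemma~2.1]{C21},
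\begin{equation}\label{dist}
\|T-V\|=\|A-I\|=\max\{\|T\|-1,\ 1-\gamma(T)\}.
\end{equation}
The next statement is \cite[Thm.~3.2]{C21} with the terms regrouped. The hypothesis $T\neq0$ is implicit there; for $T=0$ the only minimizer is $0$.

\begin{teo}
Let $V$ be the polar factor of a nonzero $T\in\cB(\cH)$. Let $X\in\cI$ satisfy $j(V^*V,X^*X)\leq0$, and put $d=\|T-X\|$. Then $X$ attains the minimum in {\rm(\ref{main})} if and only if there are unit vectors $\xi_n$ such that $\|X\xi_n\|\to1$ and one of the following holds:
\begin{itemize}
\item[(i)] $(T-(1+d)X)\xi_n\to0$;
\item[(ii)] $(T-(1-d)X)\xi_n\to0$ and $(T-\gamma(T)X)\xi_n\to0$.
\end{itemize}
\end{teo}

\begin{proof}
Suppose that such vectors exist. Condition (i) gives $\|T\|\geq1+d$, while subtracting the two limits in (ii) gives $\gamma(T)=1-d$. Either way $d\leq\|T-V\|$ by (\ref{dist}), so $X$ is a minimizer.

Conversely, let $d=\|T-V\|$. By (\ref{dist}), we have $\|T\|=1+d$ or $\gamma(T)=1-d$.

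If $\|T\|=1+d$, put $t=1+d$ and choose unit vectors with $\|T\xi_n\|\to t$. Then $1\geq\|X\xi_n\|\geq\|T\xi_n\|-d\to1$.

Otherwise put $t=1-d=\gamma(T)$. The conclusion of Lemma \ref{transfer} is false for $c=t+1/n$, so some unit vector $\xi_n\in\ker(X)^\perp$ satisfies $\|T\xi_n\|<t+1/n$. Moreover $\|X\xi_n\|=1$, and $\|T\xi_n\|\geq t$ by (\ref{lower}).

In both cases $t\geq0$, $d=|1-t|$, $\|T\xi_n\|\to t$ and $\|X\xi_n\|\to1$. Expanding the squares, we find
\begin{align*}
\|(T-tX)\xi_n\|^2
&=t\|(T-X)\xi_n\|^2+(1-t)\left(\|T\xi_n\|^2-t\|X\xi_n\|^2\right)\\
&\leq t(1-t)^2+(1-t)\left(\|T\xi_n\|^2-t\|X\xi_n\|^2\right).
\end{align*}
The right-hand side tends to $t(1-t)^2+(1-t)(t^2-t)=0$. This is (i) in the first case and (ii) in the second.
\end{proof}

\begin{thebibliography}{XX}

\bibitem{C21} E. Chiumiento, {\sc On a conjecture by Mbekhta about best approximation by polar factors}, Proc. Amer. Math. Soc. 149 (2021). Results are numbered as in the arXiv version of June 2021.

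\bibitem{CM23} E. Chiumiento, P. Massey, {\sc Geometric approach to the Moore-Penrose inverse and the polar decomposition of perturbations by operator ideals}, arXiv:2312.02693 (2023).

\bibitem{FH55} K. Fan, A.J. Hoffman, {\sc Some metric inequalities in the space of matrices}, Proc. Amer. Math. Soc. 6 (1955), 111--116.

\bibitem{M} M. Mbekhta, {\sc Approximation of the polar factor of an operator acting on a Hilbert space}, J. Math. Anal. Appl. 487 (2020), 123954.

\bibitem{W73} P.-\AA. Wedin, {\sc Perturbation theory for pseudo-inverses}, BIT 13 (1973), 217--232.

\bibitem{W86} P.Y. Wu, {\sc Approximation by partial isometries}, Proc. Edinb. Math. Soc. 29 (1986), 255--261.

\end{thebibliography}

\end{document}
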